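# A Short Proof of the Dimension Theorem for Copeland-Erdős Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract**

Writing out the members of an infinite set $A$ of positive integers in base $k$, from the smallest upward, produces the *Copeland-Erdős sequence* $\mathrm{CE}_k(A)$. In 2005, Gu, Lutz, and Moser determined all relations among two pairs of quantities.

- The *finite-state dimension* $\dim_{\mathrm{FS}}$ and *finite-state strong dimension* $\mathrm{Dim}_{\mathrm{FS}}$ of $\mathrm{CE}_k(A)$, which measure its unpredictability to finite automata.
- The *lower zeta-dimension* $\dim_\zeta$ and *zeta-dimension* $\mathrm{Dim}_\zeta$ of $A$, which measure its density.

We give a short proof of their whole theorem.

1. The bounds $\dim_{\mathrm{FS}}(\mathrm{CE}_k(A))\ge\dim_\zeta(A)$ and $\mathrm{Dim}_{\mathrm{FS}}(\mathrm{CE}_k(A))\ge\mathrm{Dim}_\zeta(A)$ both follow from one estimate, obtained by summing the inequality $z\le k^z$.
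2. Every admissible quadruple of dimensions is attained by an explicit set, whose numerals consist of a 1, a periodic string, and a run of zeros. The same estimate supplies the lower bounds for this set.

## 1 Introduction

Finite-state dimension, due to Dai, Lathrop, Lutz, and Mayordomo [8], and finite-state strong dimension, due to Athreya, Hitchcock, Lutz, and Mayordomo [1], are analogues of Hausdorff and packing dimension for finite automata. They are the lower and upper rates, per digit, of the loss that an automaton must suffer when it bets on a sequence. An upper bound on either one needs only a single good gambler, but a lower bound has to hold against every gambler.

The first such lower bounds predate the definitions. A sequence over $\Sigma_k=\{0,\dots,k-1\}$ is *normal*, in the sense of Borel [2], when each string of length $r$ occurs in it with limiting frequency $k^{-r}$. This is equivalent to having finite-state dimension 1 [13, 3]. In 1933, Champernowne [5] showed that $123456789101112\cdots$ is normal. In 1946, Copeland and Erdős [7] showed that the same is true of $\mathrm{CE}_k(A)$, the concatenation in increasing order of the base-$k$ numerals of the members of $A$, whenever $|A\cap\{1,\dots,y\}|=y^{1-o(1)}$.

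Gu, Lutz, and Moser [9] found the quantitative form of this result. The *zeta-dimension* $\mathrm{Dim}_\zeta(A)$ is the infimum of those $s$ for which $\sum_{a\in A}a^{-s}$ converges. By a classical formula of Cahen [4], every infinite $A\subseteq\mathbb Z^+$ has

$$\mathrm{Dim}_\zeta(A)=\limsup_{y\to\infty}\frac{\log|A\cap\{1,\dots,y\}|}{\log y}.\tag{1.1}$$

The *lower zeta-dimension* $\dim_\zeta(A)$ is defined as the limit inferior of the same quotient. The main theorem of [9] says that

$$\begin{array}{ccccccc} & & \dim_{\mathrm{FS}}(\mathrm{CE}_k(A)) & \le & \mathrm{Dim}_{\mathrm{FS}}(\mathrm{CE}_k(A)) & \le & 1\\ & & \vee\!| & & \vee\!| & & \\ 0 & \le & \dim_\zeta(A) & \le & \mathrm{Dim}_\zeta(A), & & \end{array}\tag{1.2}$$

and that any four numbers obeying these inequalities are the dimensions of some set $A$.

The proof in [9] counts the gamblers of each size, and then the integers on which some small gambler does well. For tightness, it uses Stirling's formula to count integers with prescribed digit frequencies, discards those on which small gamblers do well, and tracks entropy and Kullback-Leibler divergence along a segment of the probability simplex.

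The proof given here needs none of these steps. It has one lemma, which says that a gambler cannot do well on many different strings. Applied to the numerals of $A$, the lemma gives both vertical inequalities in (1.2) at once. For tightness we use *all* numerals of the shape

$$1\ \underbrace{uuu\cdots}_{b\text{ digits}}\ \underbrace{00\cdots0}_{j-b\text{ digits}},\qquad u\in\Sigma_k^{\,p}.$$

There are $k^p$ of them, so $p/j$ controls the zeta-dimensions. An automaton can exploit the zeros, but the lemma shows that it cannot exploit the repetition of a long $u$. Thus $b/j$ controls the finite-state dimensions, and no numeral has to be discarded.

Several ingredients have earlier sources. Our lemma is a variant of the distinct-phrase bound of Ziv and Lempel [14], whose version for finite-state sources is due to Plotnik, Weinberger, and Ziv [12]. The closest earlier simplification is that of Kozachinskiy and Shen [11], who derive the Copeland-Erdős theorem from superadditive complexity measures and Kolmogorov complexity. Their method also adapts to lower bounds on dimension, and our first part is an elementary form of the same idea. Lowering dimension by inserting zeros goes back to [8]. Clanin and Rayman [6] use trailing zeros to prescribe the two finite-state dimensions of a Copeland-Erdős sequence, without prescribing the zeta-dimensions. Repeated blocks already appear in [5], and alternating between two regimes over rapidly growing ranges of lengths is taken from [9]. The contribution here is the periodic construction and the reduction of every lower bound in the theorem to one lemma.

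Section 2 fixes notation. Section 3 expresses the four dimensions as limits of ratios and proves the lemma. Section 4 proves the theorem.

## 2 Preliminaries

The base $k\ge2$ is fixed throughout, and **all logarithms are to base $k$**. We use the conventions $-\log0=\infty$ and $k^{-\infty}=0$. The set of finite strings over $\Sigma_k$ is $\Sigma_k^*$, the empty string is $\lambda$, and the length of a string $w$ is $|w|$. For an infinite sequence $S$, a limit as $w\to S$ is taken over the prefixes $w$ of $S$ as $|w|\to\infty$.

Given an infinite set $A=\{a_1<a_2<\cdots\}\subseteq\mathbb Z^+$, we write $x_n$ for the base-$k$ numeral of $a_n$. Thus $|x_n|=1+\lfloor\log a_n\rfloor$ and $\mathrm{CE}_k(A)=x_1x_2\cdots$. A prefix $w$ of this sequence *ends in* $x_n$ if $w=x_1\cdots x_{n-1}x'$ for some nonempty prefix $x'$ of $x_n$.

## 3 The Four Dimensions

We begin with the standard definitions.

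**Definition.** A *finite-state gambler* (FSG) $G$ consists of a finite set $Q$ of states, an initial state $q_0\in Q$, a transition function $Q\times\Sigma_k\to Q$, and, for each state, a rational probability measure on $\Sigma_k$, whose values are the *bets* in that state.

Let $P_q(y)$ be the product of the bets that $G$ places on the successive digits of $y$ when started in state $q$. By induction on $r$,

$$\sum_{|y|=r}P_q(y)=1\qquad\text{for all }q\in Q\text{ and }r\ge0.\tag{3.1}$$

**Definition.** ([8, 1]). For $s\ge 0$, the *$s$-gale* of $G$ is $d_G^{(s)}(w)=k^{s|w|}P_{q_0}(w)$. For an infinite sequence $S$,

1. $\dim_{\mathrm{FS}}(S)$ is the infimum of all $s$ such that $\limsup_{w\to S}d_G^{(s)}(w)=\infty$ for some FSG $G$;
2. $\mathrm{Dim}_{\mathrm{FS}}(S)$ is the infimum of all $s$ such that $\liminf_{w\to S}d_G^{(s)}(w)=\infty$ for some FSG $G$.

The *loss* of $G$ on a digit is $-\log$ of the bet placed on that digit. Losses are nonnegative, and the total loss on $w$ is $L_G(w)=-\log P_{q_0}(w)$. The following restatement is well known [10, 1].

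**Observation 3.1.** *For every infinite sequence $S$,*

$$\dim_{\mathrm{FS}}(S)=\inf_G\liminf_{w\to S}\frac{L_G(w)}{|w|},\qquad \mathrm{Dim}_{\mathrm{FS}}(S)=\inf_G\limsup_{w\to S}\frac{L_G(w)}{|w|}.$$

*Proof.* We have $d_G^{(s)}(w)=k^{s|w|-L_G(w)}$. This is unbounded if $\liminf L_G(w)/|w|<s$, and only if that limit is at most $s$. It tends to infinity if $\limsup L_G(w)/|w|<s$, and only if that limit is at most $s$. $\square$

The zeta-dimensions have a similar form.

**Observation 3.2.** *For every infinite $A\subseteq\mathbb Z^+$,*

$$\dim_\zeta(A)=\liminf_{n\to\infty}\frac{\log n}{|x_n|},\qquad \mathrm{Dim}_\zeta(A)=\limsup_{n\to\infty}\frac{\log n}{|x_n|}.$$

*Proof.* For $a_n\le y<a_{n+1}$, the quotient in (1.1) is $\log n/\log y$. It equals $\log n/\log a_n$ at $y=a_n$ and decreases no further than $\log(n+1)/\log a_{n+1}-o(1)$. Since $|x_n|\sim\log a_n$, both formulas follow. $\square$

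Every lower bound on finite-state dimension in this paper comes from the next lemma.

**Lemma 3.3.** *Let an FSG with $c$ states read a string containing nonoverlapping occurrences of $y_1,\dots,y_n$. Suppose that at most $m$ different lengths occur in this list and that no string is listed more than $M$ times. Then, for every real $t$, the total loss on these occurrences is at least*

$$nt-cmMk^t.$$

*Proof.* Let $L_i$ be the loss on $y_i$. Then $k^{-L_i}=P_q(y_i)$, where $q$ is the state in which $y_i$ is entered. Hence (3.1) gives

$$\sum_i k^{-L_i}\le\sum_{q\in Q}\sum_iP_q(y_i)\le cmM.$$

Since $z\le k^z$ for all $z$, we have $t-L_i\le k^tk^{-L_i}$. Now sum over $i$. $\square$

## 4 Main Theorem

**Theorem 4.1.** (Gu, Lutz, and Moser [9]). *Let $k\ge2$.*

1. *Every infinite $A\subseteq\mathbb Z^+$ satisfies*
$$\dim_{\mathrm{FS}}(\mathrm{CE}_k(A))\ge\dim_\zeta(A)\quad\text{and}\quad\mathrm{Dim}_{\mathrm{FS}}(\mathrm{CE}_k(A))\ge\mathrm{Dim}_\zeta(A).$$

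2. *If $\alpha,\beta,\gamma,\delta\in[0,1]$ satisfy $\alpha\le\beta\le\delta$ and $\alpha\le\gamma\le\delta$, then some infinite $A\subseteq\mathbb Z^+$ has*
$$\dim_\zeta(A)=\alpha,\quad\mathrm{Dim}_\zeta(A)=\beta,\quad\dim_{\mathrm{FS}}(\mathrm{CE}_k(A))=\gamma,\quad\mathrm{Dim}_{\mathrm{FS}}(\mathrm{CE}_k(A))=\delta.$$

*Proof.* For part 1, let $G$ be an FSG with $c$ states, let $w=x_1\cdots x_{n-1}x'$ end in $x_n$, and let $m=|x_n|$. The $n$ pieces $x_1,\dots,x_{n-1},x'$ have lengths in $\{1,\dots,m\}$, and no string appears among them more than twice. Lemma 3.3, with $M=2$ and $t=\log(n/m)$, gives $L_G(w)\ge n\log(n/m)-2cn$. Since $|w|\le nm$,

$$\frac{L_G(w)}{|w|}\ \ge\ \frac{L_G(w)}{nm}\ \ge\ \frac{\log n}{|x_n|}-\frac{\log m+2c}{m}.$$

As $w$ grows, $n$ passes through every positive integer and the last term tends to 0. Taking lower and upper limits, we obtain both inequalities from Observations 3.1 and 3.2.

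For part 2, we first define $A$. Let $h(j)$ be the number of integers in $\{1,\dots,j\}$ that belong to $\bigcup_{i\ge1}\big((2i)!,(2i+1)!\big]$. We need only two properties of $h$: each increment $h(j+1)-h(j)$ is 0 or 1, and

$$\liminf_{j\to\infty}\frac{h(j)}j=0,\qquad\limsup_{j\to\infty}\frac{h(j)}j=1.\tag{4.1}$$

For $j\ge1$, let

$$p(j)=\Big\lceil\max\big\{\sqrt j,\ \alpha j+(\beta-\alpha)h(j)\big\}\Big\rceil,\qquad b(j)=\Big\lceil\max\big\{\sqrt j,\ \gamma j+(\delta-\gamma)h(j)\big\}\Big\rceil.$$

The inequalities $\alpha\le\gamma\le1$, $\beta\le\delta\le1$, and $0\le h(j)\le j$ give

$$\sqrt j\le p(j)\le b(j)\le j.$$

Both terms in the maximum defining $p$ have increments in $[0,1]$, so

$$p(j)\le p(j+1)\le p(j)+1.\tag{4.2}$$

*Level $j$* consists of the $k^{p(j)}$ numerals

$$1\,v\,0^{\,j-b(j)},$$

where the *body* $v$ is formed by the first $b(j)$ digits of $uuu\cdots$, and $u$ ranges over $\Sigma_k^{p(j)}$. Let $A$ be the set of integers whose numerals lie in some level. Numerals in level $j$ have length $j+1$, so $\mathrm{CE}_k(A)$ lists the levels in order.

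Write $j_i$ for the level of $x_i$. Consider a prefix $w$ ending in $x_n$, with $\ell=j_n\ge2$, and put

$$N=\sum_{j\le\ell}k^{p(j)},\qquad B=\sum_{i<n}b(j_i).$$

Thus $N$ counts the numerals up through level $\ell$, and $B$ counts the body digits of $x_1,\dots,x_{n-1}$. All asymptotics below are as $|w|\to\infty$.

By (4.2), level $\ell$ is at most $k$ times as large as level $\ell-1$, so at least $N/(k+1)$ numerals lie below level $\ell$. They all occur in $w$, and their average level is at least $\ell/2$ because the sizes of the levels are nondecreasing. Therefore

$$N\ell\le(2k+2)|w|.\tag{4.3}$$

In particular, $N\sqrt\ell=o(|w|)$. Since $n\le N$ and $\ell\le N$, the quantities $n$ and $\ell$ are also $o(|w|)$. We now verify four claims.

**1.** *The zeta-dimensions of $A$ are $\alpha$ and $\beta$.*

By (4.2), $k^{p(\ell)-1}\le n\le\ell k^{p(\ell)}$, so

$$\frac{\log n}{|x_n|}=\frac{p(\ell)}\ell+o(1)=\alpha+(\beta-\alpha)\frac{h(\ell)}\ell+o(1).$$

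The claim follows from (4.1) and Observation 3.2.

**2.** *Every FSG $G$ satisfies $L_G(w)\ge B-o(|w|)$.*

Let $G$ have $c$ states. For $j\le\ell$, take those of $x_1,\dots,x_{n-1}$ that lie in level $j$, and write their bodies as the rows of a table. Cut the table from the left into columns of width $p(j)$, the last possibly narrower. There are $\lceil b(j)/p(j)\rceil\le2\sqrt\ell$ columns.

In a column of width $r$, each entry consists of the first $r$ digits of the string $u$ that defines its row. Hence no entry appears more than $k^{p(j)-r}$ times. By Lemma 3.3 with $m=1$, $M=k^{p(j)-r}$, and $t=r$, the loss on this column is at least its number of digits minus $ck^{p(j)}$. Summing over all columns and levels gives

$$L_G(w)\ge B-2cN\sqrt\ell=B-o(|w|).$$

**3.** *For each $r\ge1$, some FSG $G$ satisfies $L_G(w)\le B+|w|/r+o(|w|)$.*

Let $\nu(y)=\frac12k^{-|y|}+\frac12$ if $y$ has no nonzero digit, and let $\nu(y)=\frac12k^{-|y|}$ otherwise. Then $\nu(\lambda)=1$ and $\nu(y)=\sum_{a\in\Sigma_k}\nu(ya)$. The gambler $G$ reads its input in blocks of length $r$. Its state is the part $y$ of the current block read so far, and it bets $\nu(ya)/\nu(y)$ on the digit $a$. Its loss on a block $y$, complete or not, is $-\log\nu(y)$. This is at most 1 for a block of zeros and at most $1+|y|$ for any block.

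A block containing a nonzero digit meets the initial part $1v$ of one of $x_1,\dots,x_n$. The blocks meeting a given such part have total length at most $|1v|+2r$. Hence

$$L_G(w)\le\lceil|w|/r\rceil+\sum_{i\le n}\big(b(j_i)+1+2r\big)=B+|w|/r+o(|w|).$$

**4.** *The ratio $B/|w|$ has lower limit $\gamma$ and upper limit $\delta$.*

We have $|w|=\sum_{i<n}j_i+o(|w|)$ and $b(j)=\gamma j+(\delta-\gamma)h(j)+O(\sqrt j)$, so

$$\frac B{|w|}=\gamma+(\delta-\gamma)\theta+o(1),\qquad\text{where }\theta=\frac1{|w|}\sum_{i<n}h(j_i)\in[0,1].$$

Both $h(j)$ and $j-h(j)$ are nondecreasing. Bounding each by its value at $\ell$ and using (4.3), we get

$$\theta\le(2k+2)\frac{h(\ell)}\ell,\qquad 1-\theta\le(2k+2)\Big(1-\frac{h(\ell)}\ell\Big)+o(1).$$

By (4.1), $\theta$ has lower limit 0 and upper limit 1, which proves the claim.

Claims 2 and 3, together with Observation 3.1, show that $\dim_{\mathrm{FS}}(\mathrm{CE}_k(A))$ and $\mathrm{Dim}_{\mathrm{FS}}(\mathrm{CE}_k(A))$ are the lower and upper limits of $B/|w|$. By claim 4, they are $\gamma$ and $\delta$. With claim 1, this completes the proof. $\square$

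As in [9], the classical result is the case of dimension 1.

**Corollary 4.2.** (Copeland and Erdős [7]). *If $A\subseteq\mathbb Z^+$ satisfies $|A\cap\{1,\dots,y\}|=y^{1-o(1)}$, as the set of primes does, then $\mathrm{CE}_k(A)$ is normal for every $k\ge2$.*

*Proof.* Here $\dim_\zeta(A)=1$, so part 1 of Theorem 4.1 gives $\dim_{\mathrm{FS}}(\mathrm{CE}_k(A))=1$. Every sequence of finite-state dimension 1 is normal [13, 3]. $\square$
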